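# COMPLETENESS OF THE PAINLEVÉ VACUA AND LOSS OF POSITIVITY IN TWO DIMENSIONAL GRAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct all solutions of the loop equations of pure $2d$ gravity whose partition function is analytic near one value of the cosmological constant. Each is a superposition of the vacua attached to the Painlevé I transcendents. Its one- and two-loop amplitudes are given exactly, at finite coupling, by integrals over a tree in the complex eigenvalue plane. We deduce that no non-zero solution is reflection positive, and that none has a positive spectral density on the real axis. In every real Painlevé vacuum, and so in every $\theta$-vacuum, the spectral form factor tends to $-\infty$ at late times, and its ratio to the disconnected part tends to $-1/3$. A similar law holds for all real solutions of the even $m$ string equations.

---

The double scaled matrix models [1] determine the genus expansion of pure $2d$ gravity, but not a unique sum for it. It is natural to require that a non-perturbative definition obey the loop equations, or Virasoro constraints [2,3]. Complex integration contours provide such definitions [4,5]. David [6] studied the real one-parameter family of $\theta$-vacua obtained by combining two conjugate contours. He described their eigenvalues at large $N$ by trees in the complex plane, and gave an asymptotic prescription for their loop amplitudes. From the zeros of the partition function he inferred that these vacua should violate positivity, and he left the meaning of this violation open.

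The loop equations are linear, so they have many other solutions, and a superposition of vacua need not have zeros. One may therefore hope that some solution is positive. To our knowledge later work has not decided this. At finite $N$ all solutions are contour integrals [7]. In the continuum, Painlevé tau functions have been written as Fourier sums of special solutions [8]. Positivity has been analysed for the planar loop equations [9]. The completions in current use either keep a real spectrum and modify the constraints [10], or keep the constraints and use complex contours [11].

In this letter we extend the construction of [6] from the $\theta$-vacua to all solutions with an analytic partition function. We then show that none of them has the reflection positivity needed to build a Hilbert space of closed universes [12]. The failure occurs at every value of the coupling, and already among states with a single loop.

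---

We first recall the equations. Fix a real value $t$ of the cosmological constant; weak coupling is $t\to-\infty$. Let $\sigma_0,\sigma_1,\dots$ be the local operators, with $\sigma_n=0$ for $n<0$ and $\partial_j=\partial/\partial\sigma_j$. A *solution* is a linear form $X\mapsto\langle X\rangle$ on polynomials in the $\sigma_n$ such that, for all $X$ and all $k\ge1$,

$$
\Big\langle\Big[2\sigma_k+t\sigma_{k-2}+\sum_{i+j=k-3}\sigma_i\sigma_j+\sum_{j\ge0}(j+\tfrac12)\sigma_{j+k-2}\partial_j+\frac{\delta_{k,2}}{16}+\delta_{k,1}\Big(\frac t2+\frac{\partial_0}4\Big)^2\Big]X\Big\rangle=0 .\tag{1}
$$

These are the constraints $L_{k-2}$ of [3] at the $m=2$ critical point. We do not normalize $\langle1\rangle$, and we do not assume the KdV equations. The partition function is

$$
Z(t+s)=\sum_{n\ge0}\langle(2\sigma_0)^n\rangle\,\frac{s^n}{n!},\tag{2}
$$

and the solution is called *analytic* if this series converges for small $s$. Give $\sigma_k$ the degree $2k+1$. Then (1) expresses $\langle\sigma_kX\rangle$, for $k\geq1$, through correlators of lower degree. Hence $Z$ determines the solution.

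The amplitudes of macroscopic loops $w(\ell)$ are defined as usual [13]. With

$$
J(\ell)=J_0(\ell)+\sum_{n\ge0}\frac{\sigma_n\,\ell^{n+1/2}}{\Gamma(n+3/2)},\qquad J_0(\ell)=\frac{3\,\ell^{-5/2}}{4\sqrt\pi}+\frac{t\,\ell^{-1/2}}{2\sqrt\pi},\tag{3}
$$

one has, for $\operatorname{Re}\ell>0$ and $\operatorname{Re}\ell'>0$,

$$
W(\ell)=\langle w(\ell)\rangle=\langle J(\ell)\rangle,\qquad
K(\ell,\ell')=\langle w(\ell)w(\ell')\rangle=\frac{\langle1\rangle\sqrt{\ell\ell'}}{2\pi(\ell+\ell')}+\langle J(\ell)J(\ell')\rangle .\tag{4}
$$

Reflection positivity requires in particular that $\sum\bar c_ic_jK(\ell_i,\ell_j)\ge0$ for positive lengths $\ell_i$ and complex $c_i$. This forces the symmetric kernel $K$ to be real. Note that it does not assume that the eigenvalues are real.

Long loops will grow at the rate

$$
\Lambda(T)=\max_{r\ge0}\big(Tr-\tfrac45r^{5/2}\big)=\tfrac35\,2^{-2/3}\,T^{5/3}.\tag{5}
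$$

We shall prove three statements.

**(A)** *Every germ $Z$ analytic at $t$ is the partition function of exactly one solution. This solution is an integral superposition of the Painlevé vacua defined below. Its series (4) converge for all lengths, and are the same superposition of the tree integrals (17) and (18).*

**(B)** *For a non-zero analytic solution, $W$ is not the Laplace transform of a positive measure on the real line. If $K$ is real, then for every $n$ and every open interval $I\subset(0,\infty)$ there are lengths in $I$ for which the matrix $K(\ell_i,\ell_j)$ has at least $n$ negative eigenvalues. In particular, no non-zero analytic solution is reflection positive.*

**(C)** *In every real Painlevé vacuum, for fixed $\beta>0$ and $T\to\infty$,*

$$
\log|W(\beta+iT)|\sim\tfrac{\sqrt3}2\Lambda(T),\qquad \frac{K(\beta+iT,\beta-iT)}{|W(\beta+iT)|^2}\to-\frac13 .
$$

---

We collect the facts about Painlevé I that we take from the literature [14]. For $\lambda=(q,a)\in\mathbb C^2$ let

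$$
L=\begin{pmatrix}a&p-q\\p^2+qp+q^2+t&-a\end{pmatrix},\qquad U=\begin{pmatrix}0&1\\p+2q&0\end{pmatrix}.\tag{6}
$$

Then $-\det L=Q(p)=p^3+tp+h$, with $h=a^2-q^3-tq$. The equations $\psi_p=L\psi$ and $\psi_t=U\psi$ are compatible when

$$
q_t=2a,\qquad q_{tt}=6q^2+2t,\qquad\text{and then}\quad h_t=-q .\tag{7}
$$

The susceptibility $u$ and the coupling $t_D$ of [6] are given by $q=3^{-2/5}u$ and $t=-3^{1/5}t_D$. The tau function $\tau_\lambda$, defined by $(\log\tau)'=h$ and $\tau(t)=1$, is entire. Its derivatives $\tau_n(\lambda)=\tau_\lambda^{(n)}(t)$ are polynomials in $\lambda$.

Put $z=\sqrt p$, $\phi=\frac25z^5+tz$ and $\epsilon_k=(-1)^{k+1}$. For each integer $k$ there is a unique solution $\psi_k$, entire in $p$, with

$$
\psi_k\sim\begin{pmatrix}z^{-1/2}\\ \epsilon_kz^{1/2}\end{pmatrix}e^{\epsilon_k\phi},\qquad\Big|\arg p-\frac{2\pi k}5\Big|<\frac{3\pi}5 .\tag{8}
$$

It has a full expansion in $1/z$, and it decays along the ray $\gamma_k$ of argument $2\pi k/5$. One has

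$$
\psi_{k+1}=\psi_{k-1}+s_k\psi_k,\qquad\psi_{k+5}=-i\psi_k,\qquad\det(\psi_k,\psi_{k+1})=-2\epsilon_k .\tag{9}
$$

Expanding $\det(\psi_2,\psi_{-2})=2i$ by means of (9) gives the relation between the Stokes multipliers

$$
s_1+s_{-1}+s_{-1}s_0s_1=-i .\tag{10}
$$

For real $\lambda$ one has $s_{-k}=-\bar s_k$. The $\theta$-vacua are the real solutions with $s_0=0$, and $s_{\pm1}$ are then proportional to the weights of the two contours [5].

Between $\gamma_k$ and $\gamma_{k+1}$, let $P(p)$ be the matrix with eigenvalue $\epsilon_jz$ on $\psi_j$, for $j=k,k+1$. By (9) it is single valued off the five rays $\gamma_{-2},\dots,\gamma_2$. It satisfies $P^2=p$ and has an expansion in integer powers of $1/p$. Orient the rays outwards. The jump across $\gamma_k$, left minus right, is

$$
\Delta P=s_k\,z\,N_k,\qquad N_kv=\psi_k\det(\psi_k,v).\tag{11}
$$

We quote one more result. For every $\lambda$ there is a solution $\langle\cdot\rangle_\lambda$ of (1) with partition function $\tau_\lambda$. It comes from the KdV tau function fixed by the string equation [3,14], and we call it a *Painlevé vacuum*. Its one-point and connected two-point functions are given by the asymptotic expansions [15,16]

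$$
\begin{aligned}
Y(p)&=\tfrac12\operatorname{tr}LP\ \sim\ p^2+\frac t2+\sum_n\frac{\langle\sigma_n\rangle_\lambda}{p^{n+1}},\\
\Omega(p,p')&=\frac{\operatorname{tr}P(p)P(p')-p-p'}{4(p-p')^2}\ \sim\ \sum_{n,l}\frac{\langle\sigma_n\sigma_l\rangle^c_\lambda}{p^{n+1}p'^{\,l+1}} .
\end{aligned}\tag{12}
$$

---

We now sum the loop series in a Painlevé vacuum. Stokes jumps have been used in a related way for the large genus behaviour of intersection numbers [17]. Let $g_k=\frac12\operatorname{tr}LN_k=\frac12\det(\psi_k,L\psi_k)$, and define

$$
\rho_k(x)=-\frac{s_k\,g_k(x)}{2\pi i},\qquad
\kappa_{jk}(x,y)=\frac{s_js_k\det\big(\psi_j(x),\psi_k(y)\big)^2}{16\pi^2(x-y)^2}.\tag{13}
$$

The function $Y$ is bounded near $0$, and its jump across $\gamma_k$ is $-2\pi i\sqrt x\rho_k$. Cauchy's formula gives

$$
Y(p)=p^2+\frac t2+\sum_k\int_{\gamma_k}\frac{\sqrt x\rho_k(x)\,dx}{p-x},\qquad
\langle\sigma_n\rangle_\lambda=\sum_k\int_{\gamma_k}x^{n+1/2}\rho_k\,dx .\tag{14}
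$$

Since $P^2=p$, the function $\Omega$ is regular at $p=p'$ inside each sector. The same argument shows that its coefficient of $p^{-n-1}$ is

$$
\Omega_n(p')=-\sum_j\frac{s_j}{2\pi i}\int_{\gamma_j}x^{n+1/2}\,\frac{\operatorname{tr}N_j(x)P(p')}{4(x-p')^2}\,dx .\tag{15}
$$

This is bounded near $p'=0$ and is $O(1/p')$ at infinity. When $p'$ is close to a ray, one sees this by turning that ray slightly.

The jump of $\Omega_n$ at $y\in\gamma_k$ has two parts. The first comes from (11), with $\operatorname{tr}N_j(x)N_k(y)=-\det(\psi_j(x),\psi_k(y))^2$. The second comes from a simple pole at $x=y$. Indeed $\partial_xN_k=[L,N_k]$ and $PN_k=-N_kP=\epsilon_kzN_k$, so that for either boundary value of $P$

$$
\operatorname{tr}N_k(x)P(y)=-4\epsilon_k\sqrt y\,g_k(y)\,(x-y)+O\big((x-y)^2\big).
$$

The total jump is therefore

$$
-2\pi i\sqrt y\,\Big[\epsilon_ky^{n+1/2}\rho_k(y)+\sum_j\int_{\gamma_j}x^{n+1/2}\kappa_{jk}(x,y)\,dx\Big].
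$$

A second use of Cauchy's formula expresses $\langle\sigma_n\sigma_l\rangle^c_\lambda$ as the integral of this bracket against $y^{l+1/2}$, summed over the rays.

Introduce the kernel

$$
E(\ell,x)=\sum_{n\ge0}\frac{\ell^{n+1/2}x^{n+1/2}}{\Gamma(n+3/2)}=e^{\ell x}\operatorname{erf}(\sqrt\ell\sqrt x).\tag{16}
$$

It satisfies $|E|\le2|\ell x|^{1/2}\max(1,e^{\operatorname{Re}\ell x})$, and $E=e^{\ell x}+O(1)$ when $\operatorname{Re}(\sqrt\ell\sqrt x)\ge0$. The densities decay faster than any exponential, so (4) can be summed under the integrals:

$$
W_\lambda(\ell)=J_0(\ell)+\sum_k\int_{\gamma_k}E(\ell,x)\rho_k(x)\,dx,\tag{17}
$$

$$
\begin{aligned}
K_\lambda(\ell,\ell')={}&\frac{\sqrt{\ell\ell'}}{2\pi(\ell+\ell')}+W_\lambda(\ell)W_\lambda(\ell')+\sum_k\epsilon_k\int_{\gamma_k}E(\ell,x)E(\ell',x)\rho_k(x)\,dx\\
&+\sum_{j,k}\int_{\gamma_j}\!\int_{\gamma_k}E(\ell,x)E(\ell',y)\kappa_{jk}(x,y)\,dy\,dx .
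\end{aligned}\tag{18}
$$

We call the single integral in (18) the *contact term*. The rays with $\epsilon_k=-1$ play the role of the anti-eigenvalues of [18]. The derivation is unchanged if each ray is turned by less than $\pi/5$.

For $\ell>0$ we may insert in (17) the identity

$$
e^{\ell x}-E(\ell,x)=\frac1\pi\int_{-\infty}^0\frac{e^{\ell y}\sqrt x\,dy}{\sqrt{-y}\,(x-y)} .
$$

With (14), this gives

$$
W_\lambda(\ell)=\int_{-\infty}^0e^{\ell y}\frac{Y(y)\,dy}{\pi\sqrt{-y}}+\sum_k\int_{\gamma_k}e^{\ell x}\rho_k(x)\,dx .\tag{19}
$$

The rays $\gamma_{\pm2}$ can be brought arbitrarily close to the negative axis. In a $\theta$-vacuum $\rho_0=0$, and what remains is a trunk with two complex branches of weights $s_{\pm1}$. This is the exact counterpart, at finite coupling, of the branched distribution of [6].

---

To superpose vacua we need bounds that are uniform in $\lambda$. Put $R=1+|q|^{1/2}+|a|^{1/3}$. There is a constant $c$, depending only on $t$, such that for $x\in\gamma_k$, $r=|x|$ and $z=\sqrt x$,

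$$
|s_k|\le Ce^{cR^5},\qquad|\psi_k(x)|\le Ce^{cR^5}(1+r)^{1/4}\,|e^{\epsilon_k\phi}|,\tag{20}
$$

$$
\Big|4\epsilon_kx\,e^{-2\epsilon_k\phi}g_k(x)-\sum_{n<N}e_{k,n}(\lambda)z^{-n}\Big|\le C_Ne^{cR^5}r^{-N/2}\qquad(r\ge1).\tag{21}
$$

Here the $e_{k,n}$ are polynomials in $\lambda$, with $e_{k,0}=1$, and $c$ does not depend on $N$.

To see this, factor out of $\psi$ the matrix whose columns are $(z^{-1/2},\pm z^{1/2})$, and set $z=R\zeta$. The linear system becomes

$$
\Phi_\zeta=2R^5\zeta^4\big(\operatorname{diag}(1,-1)+\mathcal E\big)\Phi ,
$$

where $\mathcal E=O(\zeta^{-2})$ is a polynomial in $1/\zeta$ with coefficients bounded uniformly in $\lambda$. A gauge transformation polynomial in $1/\zeta$, again with bounded coefficients, makes $\mathcal E$ diagonal up to $O(\zeta^{-N-5})$.

Take $|\zeta|\ge\zeta_N$, with $\zeta_N$ large and independent of $\lambda$. There the diagonal part integrates to $\pm\phi$ plus a term which is $O(R^5/\zeta)$ and is at most $R^5$. Its real part is monotone along the ray. The Volterra equation for the decaying solution, integrated from infinity, gives $\psi_k$ with a relative error $O(R^5e^{R^5}\zeta^{-N})$. Since $N$ is arbitrary, this proves the bound on $\psi_k$ and (21) for large $\zeta$.

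On the disc $|\zeta|\le\zeta_1$, the rescaled system in the variable $p/R^2$ has coefficients $O(R^5)$. Gronwall's inequality then extends the bound on $\psi_k$ to the whole ray. It also bounds $s_k$, which is a Wronskian and can be computed at $p=0$. In the remaining range $|\zeta|\le\zeta_N$, (21) follows from (20), because $r$ and the $e_{k,n}$ are bounded by powers of $R$.

Enlarge $c$, and let $\omega(r)=\exp(-\frac45r^{5/2}+cr^{3/2})$. With $r'=|y|$ we obtain

$$
|\rho_k(x)|\le Ce^{cR^5}\omega(r),\qquad|\kappa_{jk}(x,y)|\le Ce^{cR^5}\omega(r)\omega(r')\big(1+(r+r')^{-2}\big).\tag{22}
$$

For $j=k$ and $|x-y|\le1$ we have used the mean value theorem. The singularity at the origin is integrable against the factors $E$. Moreover, for each $\alpha\geq0$,

$$
\int_0^\infty r^\alpha e^{Tr}\omega(r)\,dr\le e^{\Lambda(T)+O(1+T)}\qquad(T\ge0).\tag{23}
$$

We also need the form of the coefficients $e_{k,n}$. Let $n_+$ and $n_-$ be the upper right and lower left entries of $N_k$. From $\partial_pN_k=[L,N_k]$ and $\partial_tN_k=[U,N_k]$ one finds, for $g=g_k$,

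$$
g_p=\tfrac12\big(n_-+(2p+q)n_+\big),\qquad g_t=\tfrac12n_+,\qquad g_{ppp}=4Qg_p-2Q_pg+2\partial_pn_+ .
$$

Hence $G=\tau g_k$ obeys a linear equation, the level three null vector equation of the $c=1$ boson:

$$
G_{ppp}=4(p^3+tp+\partial_t)G_p-2(3p^2+t)G .\tag{24}
$$

Insert $G\sim\frac{\epsilon_k}{4p}e^{2\epsilon_k\phi}\sum G_n(t)z^{-n}$, with $G_0=\tau$. This gives $nG_n=-2\epsilon_kG_{n-1}'+\dots$, where the dots are linear in the $G_j$ and $G_j'$ with $j\le n-2$. Therefore

$$
e_{k,n}(\lambda)=\frac{(-2\epsilon_k)^n}{n!}\,\tau_n(\lambda)+\sum_{j<n}c_{k,n,j}\,\tau_j(\lambda),\tag{25}
$$

with coefficients $c_{k,n,j}$ independent of $\lambda$.

---

We can now prove (A). The vacua with $a=0$ will suffice; for them $h=-q^3-tq$.

Let $v(\xi)$ solve $v''=6v^2+2\alpha+2\alpha'\xi$, with $v(0)=1$ and $v'(0)=0$. Define $\Theta(\xi;\alpha,\alpha')$ by $(\log\Theta)''=-v$, $\Theta(0)=1$ and $\Theta'(0)=0$. Rescaling (7) gives

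$$
\tau_{(q,0)}(t+s)=e^{hs}\,\Theta\big(q^{1/2}s;\ tq^{-2},\,q^{-5/2}\big).
$$

The function $\Theta$ is entire in $\xi$. For $\alpha'\ne0$ it is a Painlevé tau function, and for $\alpha'=0$ the function $v$ is elliptic or degenerate. It is jointly holomorphic near $\xi=0$, so by Hartogs' lemma it is entire in all three variables.

Write $\Theta_0=\Theta(\,\cdot\,;0,0)$. Let $\zeta_1^2,\zeta_2^2,\zeta_3^2$ be the three cube roots of a number $d\neq0$. The functions $\zeta_j^2v(\zeta_j\xi)$, at $\alpha=\alpha'=0$, are the translates by the three half periods of the Weierstrass function with $\wp'^2=4\wp^3-4d$. They have no pole in common. Hence *the three functions $\Theta_0(\zeta_j\xi)$ have no common zero*.

For a polynomial $X$ in one variable, put $f_X(q)=\langle X(2\sigma_0)\rangle_{(q,0)}$. By Leibniz' rule,

$$
f_X(q)=\Theta\big(q^{1/2}\partial_h;\ tq^{-2},q^{-5/2}\big)X(h),\tag{26}
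$$

where $\partial_h$ acts on $X$ only. Fix $b>0$, and set

$$
\|f\|=\sup_q|f(q)|\,e^{-b|q|^{5/2}},\qquad \widehat X(\eta)=\max_{|h|\le\eta}|X(h)| .
$$

We claim that there are $\eta_0$ and $C$, independent of $X$, such that

$$
\widehat X(\eta)\le C\,e^{2b\eta^{5/6}}\,\|f_X\|\qquad(\eta\ge\eta_0).\tag{27}
$$

The proof is a rescaling at a point of maximum modulus, in the manner of Wiman and Valiron. For $X\neq0$, let $\eta$ maximize $\widehat X(\eta)e^{-2b\eta^{5/6}}$ on $[\eta_0,\infty)$. Choose $h_*$ with $|h_*|=\eta$ and $|X(h_*)|=\widehat X(\eta)$, and put

$$
F(y)=X(h_*+\eta^{1/6}y)/X(h_*).
$$

Then $F(0)=1$. By maximality and the concavity of $\eta^{5/6}$, one has $|F(y)|\le e^{2b|y|}$ for all $y$.

Consider the roots $q$ of $-q^3-tq=h_*+\eta^{1/6}y$, with $|y|\le1$. For large $\eta_0$ they satisfy $|q|^{5/2}\le2\eta^{5/6}$. So (27) follows if, for large $\eta_0$ and some fixed $\delta>0$, one of them always has $|f_X(q)|\ge\delta|X(h_*)|$.

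Suppose not. There is then a sequence of polynomials, with $\eta\to\infty$, for which $f_X(q)/X(h_*)\to0$ at all these roots. Along a subsequence, $-h_*/\eta\to d$ with $|d|=1$. By Montel's theorem we may also assume that $F\to F_\infty$, an entire function of exponential type with $F_\infty(0)=1$. The three values of $q^{1/2}\eta^{-1/6}$ can be taken to tend to $\zeta_1,\zeta_2,\zeta_3$, and the two parameters of $\Theta$ tend to zero.

The derivatives $F^{(n)}(y)$ grow at most geometrically in $n$, uniformly along the sequence, and $\Theta$ is entire. We may therefore pass to the limit in (26):

$$
\Theta_0(\zeta_j\partial_y)F_\infty=0,\qquad j=1,2,3 .
$$

Entire functions of one variable with no common zero generate the unit ideal. So there are entire $B_j$ with $\sum_jB_j(\xi)\Theta_0(\zeta_j\xi)=1$. Entire functions of $\partial_y$ act multiplicatively on functions of exponential type, and we get $F_\infty=0$. This contradiction proves (27).

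Now write $X=\sum x_nh^n$. Cauchy's inequality at $\eta=\eta_0+n^{6/5}$ gives

$$
|x_n|\le Ce^{2bn}n^{-6n/5}\|f_X\| .
$$

If $Z$ is analytic, then $|Z^{(n)}(t)|\le C^{n+1}n!$, and hence $|X(\partial_t)Z(t)|\le C\|f_X\|$. Thus $f_X\mapsto X(\partial_t)Z(t)$ is a well defined bounded linear form. By the Hahn–Banach and Riesz theorems it is represented by a complex measure $\mu$ on the $q$ plane:

$$
Z^{(n)}(t)=\int\tau_n(q,0)\,d\mu(q),\qquad\int e^{b|q|^{5/2}}\,d|\mu|<\infty .\tag{28}
$$

The form $\int\langle\cdot\rangle_{(q,0)}\,d\mu$ solves (1) and has partition function $Z$. It is therefore the unique solution with this partition function. The number $b$ was arbitrary, and we take it large compared with $c$. Then (22) allows us to integrate (17) and (18) against $\mu$ and to sum under the integrals. This proves (A).

---

The next step is to read the Stokes multipliers from long loops. Below, $\nu$ is the product of $\mu$ by at most three Stokes multipliers, so that all integrals converge for large $b$. A superscript $\nu$ denotes integration against $\nu$.

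Call $\nu$ *null* if $\int\tau_n\,d\nu=0$ for all $n$. By uniqueness, a null measure gives the zero solution, and so $W^\nu\equiv0$.

Suppose that $s_k\nu$ is not null, and let $n$ be the first index with $\int\tau_ns_k\,d\nu\ne0$. By (21) and (25), on $\gamma_k$,

$$
\rho_k^\nu(x)\sim A\,r^{-1-n/2}\exp\big(-\tfrac45r^{5/2}+2\epsilon_kt\,e^{i\pi k/5}\sqrt r\big),\qquad A\ne0 .
$$

Take $k\in\{0,\pm1\}$ and $\ell=Te^{-2\pi ik/5}$, so that $\operatorname{Re}\ell>0$ and $\ell x=Tr$ on $\gamma_k$. The function $Tr-\frac45r^{5/2}$ has a peak at $r_T=(T/2)^{2/3}$, of width $r_T^{-1/4}$. Across this peak the remaining factors are constant up to $1+o(1)$. Laplace's method gives

$$
\log\Big|\int_{\gamma_k}e^{\ell x}\rho_k^\nu(x)\,dx\Big|\sim\Lambda(T).\tag{29}
$$

On the other rays $\operatorname{Re}\ell x\le Tr\cos\frac{2\pi}5$, so by (23) they contribute exponentially less to (17). Hence

$$
s_k\nu\ \text{not null}\quad\Longrightarrow\quad\log|W^\nu(Te^{-2\pi ik/5})|\sim\Lambda(T).\tag{30}
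$$

In particular, *if $\nu$ is null, then so are $s_0\nu$ and $s_{\pm1}\nu$*.

Now let $\mu$ represent a non-zero solution. If $s_1\mu$ and $s_{-1}\mu$ were both null, then $s_0s_1\mu$ and $s_{-1}s_0s_1\mu$ would be null as well. By (10), $\mu$ itself would be null. We conclude that *at least one of the measures $s_{\pm1}\mu$ is not null*. No superposition can remove both complex branches of the tree.

---

We turn to (B). Choose $k=\pm1$ such that $s_k\mu$ is not null.

If $W$ were the Laplace transform of a positive measure on the real line, we would have $|W(\ell)|\le W(\operatorname{Re}\ell)$. At $\ell=Te^{-2\pi ik/5}$, (17) and (23) bound the right side by $\exp[\Lambda(T\cos\frac{2\pi}5)+O(T)]$. This contradicts (30), and proves the first assertion.

Next put $\ell_j=jTe^{-2\pi ik/5}$ for $j=1,\dots,n$. For arguments among the $\ell_j$ and $\bar\ell_j$, all terms of (18) except the contact term are bounded, after integration against $\mu$, by

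$$
\exp\big[\Lambda(|\ell|)+\Lambda(|\ell'|)+O(T)\big].
$$

Consider the contact term. For the pair $(\ell_i,\bar\ell_j)$, the product of the two kernels $E$ grows at most like $e^{\max(i,j)Tr}$ on every ray, up to powers. Indeed, if one of $\ell_ix$ and $\bar\ell_jx$ is positive, the other has a negative real part. Otherwise both real parts are reduced by a factor at most $\cos\frac{2\pi}5<\frac12$.

For the pair $(\ell_i,\ell_j)$ the same bound holds, except for the term $e^{(\ell_i+\ell_j)x}$ on $\gamma_k$. That term is given by (29). Since $\Lambda((i+j)T)$ exceeds $\Lambda(iT)+\Lambda(jT)$ by a fixed factor, it dominates. Thus

$$
\log|K(\ell_i,\ell_j)|\sim\Lambda\big((i+j)T\big),\qquad
\log|K(\ell_i,\bar\ell_j)|\le\Lambda(iT)+\Lambda(jT)+O(T).\tag{31}
$$

Assume that $K$ is real for positive lengths. Then the matrix $K(\bar\xi,\xi')$, with $\xi$ and $\xi'$ among the $2n$ points $\ell_j,\bar\ell_j$, is Hermitian. Divide the rows and columns of $\ell_j$ and $\bar\ell_j$ by $|K(\ell_j,\ell_j)|^{1/2}$.

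The entries $K(\ell_i,\bar\ell_j)$ then tend to zero, because $\Lambda(2T)=2^{5/3}\Lambda(T)>2\Lambda(T)$. The entries $K(\ell_i,\ell_j)$ with $i\ne j$, and their conjugates, tend to zero by the strict convexity of $\Lambda$. Up to $o(1)$, the matrix is therefore a direct sum of $n$ blocks

$$
\begin{pmatrix}0&e^{i\vartheta_j}\\e^{-i\vartheta_j}&0\end{pmatrix}.
$$

For large $T$ it has $n$ negative eigenvalues.

It remains to return to real lengths. Take a disc centred on the real axis, with closure in the right half plane, which contains these $2n$ points and meets $I$. The kernel $K$ is holomorphic near the closed bidisc. So there is a bounded Hermitian form on the Bergman space of the disc whose values on pairs of reproducing kernels are $K(\bar\xi,\xi')$. We have found an $n$-dimensional subspace on which this form is negative definite.

By the identity theorem, the reproducing kernels at points of $I$ span a dense subspace. Their span therefore also contains an $n$-dimensional negative subspace. This proves (B).

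---

For (C), let $\lambda$ be real. Then $s_{-1}=-\bar s_1$, and (10) shows that $s_1\ne0$. Put $\ell=\beta-iT$.

The exponent $\ell x+2\phi(x)$ has a saddle point $x_*$ with $|x_*|\sim r_T$ and $\arg x_*\to\pi/3$. Turn $\gamma_1$ so that it passes through $x_*$, and $\gamma_{-1}$ so that it passes through $\bar x_*$. Turn $\gamma_{\pm2}$ to the angles $\pm(\pi-\delta)$. All these rotations are less than $\pi/5$.

On $\gamma_1$ write $x=x_*y$. The exponent divided by $Tr_T$ converges, with its derivatives, to $e^{-i\pi/6}(y-\frac25y^{5/2})$. The real part of this function has a unique maximum, which is non-degenerate and lies at $y=1$. The exact exponent is stationary there, so Laplace's method applies. The contribution of $\gamma_1$ to $W(\ell)$ has modulus $\exp[(\frac{\sqrt3}2+o(1))\Lambda(T)]$.

The ray $\gamma_2$ contributes at most $\exp[(C\delta+o(1))\Lambda(T)]$, and the other rays at most a power of $T$. This gives the first formula of (C).

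In (18) for $K(\ell,\bar\ell)$, only two terms reach the order $|W(\ell)|^2$. They are $W(\ell)W(\bar\ell)$ and the double integral over $\gamma_1\times\gamma_{-1}$. All others are at most $\exp[(\frac{\sqrt3}2+C\delta+o(1))\Lambda(T)]$. By (8) and (21), for large $x\in\gamma_1$ and $y\in\gamma_{-1}$,

$$
\frac{\kappa_{1,-1}(x,y)}{\rho_1(x)\rho_{-1}(y)}=-\frac{4\sqrt x\sqrt y}{(\sqrt x+\sqrt y)^2}+o(1).\tag{32}
$$

At $(x_*,\bar x_*)$ this tends to $-1/\cos^2\frac\pi6=-\frac43$. The ratio in (C) therefore tends to $1-\frac43=-\frac13$, as claimed.

---

Let us summarize. The loop equations leave the partition function of pure gravity free, and the Painlevé transcendents span all the analytic choices. The $\theta$-vacua of [6] form a one-parameter family inside this space. Their complex branches are present in every solution, because of the relation (10). An eigenvalue on such a branch contributes $e^{(\ell+\ell')x}$ to the two-loop amplitude, and for long loops this violates the Cauchy–Schwarz inequality. A reflection positive definition of pure gravity with an analytic partition function must therefore modify the loop equations.

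Several questions remain. The superposition (28) represents the correlators at the chosen value of $t$; we have not shown that one measure serves for a range of $t$. Analyticity entered only through the growth of $Z^{(n)}(t)$, and the proofs hold whenever $|Z^{(n)}(t)|\le C^{n+1}(n!)^\gamma$ with $\gamma<6/5$. We do not know what happens for faster growth. We have also not estimated the length at which negativity first appears at weak coupling. For higher critical points we have no analogue of (A) or (B).

---

Finally, (C) does extend to the $(2,2m-1)$ models with arbitrary real couplings. A real solution of the string equation gives, at a regular point, a real traceless polynomial matrix $L$ [14]. Its upper right and lower left entries are monic of degrees $m-1$ and $m$, and its diagonal has degree at most $m-2$.

Now $\phi$ is an odd polynomial in $z$ with leading term $2z^{2m+1}/(2m+1)$, and $\psi_{k+2m+1}=-i\psi_k$. There are $2m+1$ rays, of arguments $2\pi k/(2m+1)$ with $|k|\le m$. Each may be turned by less than $\pi/(2m+1)$. The formulas (12) hold with another polynomial part, up to an overall sign of $w$ [15,16]. The derivations of (17), (18) and (32) are unchanged.

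Take $\ell=\beta-iT$ and $1\le k\le m-1$. The exponent $\ell x+2\epsilon_k\phi$ has a saddle point whose argument tends to

$$
\chi_k=\frac{(2k-1)\pi}{2m-1}.
$$

This direction is allowed for $\gamma_k$. On the ray through the saddle, the exponent is asymptotic to

$$
-ie^{i\chi_k}\Big(Tr-\frac{4\,r^{m+1/2}}{2m+1}\Big).
$$

If $s_k\neq0$, the logarithm of the contribution of this ray is therefore asymptotic to $C_m\sin\chi_k\;T^{(2m+1)/(2m-1)}$, with $C_m>0$. The numbers $\sin\chi_k$ are positive and distinct, since two odd integers cannot add up to $2m-1$. The ray $\gamma_m$, turned close to the negative axis, has an arbitrarily small rate.

Let $k$ give the largest rate among the indices with $s_k\ne0$. The proof of (C) then yields

$$
\frac{K(\beta+iT,\beta-iT)}{|W(\beta+iT)|^2}\to-\tan^2\frac{\chi_k}2 .\tag{33}
$$

The only way to escape (33) is to have $s_k=0$ for all $0<|k|<m$. For even $m$ this would give $\psi_m=\psi_0=\psi_{-m}$, which is impossible because $\psi_{-m}=i\psi_{m+1}$ is independent of $\psi_m$. So for even $m$ the spectral form factor of every real solution tends to $-\infty$. For odd $m$ the exceptional Stokes data are those of the real pole-free solution [19].

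**References**

[1] E. Brézin and V. A. Kazakov, Phys. Lett. B236 (1990) 144; M. R. Douglas and S. H. Shenker, Nucl. Phys. B335 (1990) 635; D. J. Gross and A. A. Migdal, Phys. Rev. Lett. 64 (1990) 127.

[2] F. David, Mod. Phys. Lett. A5 (1990) 1019.

[3] R. Dijkgraaf, E. Verlinde and H. Verlinde, Nucl. Phys. B348 (1991) 435; M. Fukuma, H. Kawai and R. Nakayama, Int. J. Mod. Phys. A6 (1991) 1385.

[4] P. G. Silvestrov and A. S. Yelkhovsky, Phys. Lett. B251 (1990) 525; F. David, Nucl. Phys. B348 (1991) 507.

[5] A. S. Fokas, A. R. Its and A. V. Kitaev, Commun. Math. Phys. 142 (1991) 313 and 147 (1992) 395.

[6] F. David, Phys. Lett. B302 (1993) 403, hep-th/9212106.

[7] B. Eynard, *Solutions of loop equations are random matrices*, arXiv:1909.09372.

[8] G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa and A. Tanzini, Lett. Math. Phys. 107 (2017) 2359; K. Iwaki, arXiv:1902.06439; J. Kager, J. Rodrigues, R. Schiappa, M. Schwick and N. Tamarin, arXiv:2602.15101.

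[9] H. W. Lin, arXiv:2002.08387; V. Kazakov and Z. Zheng, arXiv:2108.04830.

[10] S. Dalley, C. V. Johnson and T. R. Morris, Nucl. Phys. B368 (1992) 625.

[11] P. Saad, S. H. Shenker and D. Stanford, arXiv:1903.11115.

[12] D. Marolf and H. Maxfield, JHEP 08 (2020) 044.

[13] T. Banks, M. R. Douglas, N. Seiberg and S. H. Shenker, Phys. Lett. B238 (1990) 279; G. Moore, N. Seiberg and M. Staudacher, Nucl. Phys. B362 (1991) 665.

[14] G. Moore, Commun. Math. Phys. 133 (1990) 261; A. A. Kapaev, J. Phys. A37 (2004) 11149; A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, AMS (2006).

[15] M. Bergère and B. Eynard, *Determinantal formulae and loop equations*, arXiv:0901.3273.

[16] M. Bertola, B. Dubrovin and D. Yang, Physica D327 (2016) 30, arXiv:1504.06452.

[17] B. Eynard, E. Garcia-Failde, A. Giacchetto, P. Gregori and D. Lewański, *Resurgent large genus asymptotics of intersection numbers*, arXiv:2309.03143.

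[18] M. Mariño, R. Schiappa and M. Schwick, *New instantons for matrix models*, arXiv:2210.13479.

[19] E. Brézin, E. Marinari and G. Parisi, Phys. Lett. B242 (1990) 35; T. Claeys, Physica D241 (2012) 2226.
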